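\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\nN}{\overline{N}}

\begin{document}

\title{Many Failures, Few Bits: Exact Algorithms for Highly Connected Spanning Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Exact Algorithms for Highly Connected Spanning Subgraphs}
\institute{}
\maketitle

\begin{abstract}
Given a graph or digraph on \(n\) vertices with edge costs and an integer \(k\), we look for a
cheapest \(k\)-connected spanning subgraph. The known exact algorithms have an exponent of order
at least \(kn\). When \(k\) is linear in \(n\), their bounds are no better than trying all
\(2^{\Oh(n^2)}\) subgraphs. We break this barrier for edge and vertex connectivity, in both
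graphs and digraphs.

For arc and edge connectivity, we give a deterministic algorithm running in
\((k+1)^{\Oh(n\log^2 n)}\) time, up to a polynomial factor. This reduces the dependence on \(k\)
in the \(2^{\Oh(kn)}\) bound of Agrawal, Misra, Panolan, and Saurabh from linear to logarithmic
in the exponent. The main tool is a separator theorem: for every \(t\), a rooted
\(k\)-arc-connected digraph has \(\Oh(n/t)\) vertices such that each set \(X\) avoiding them and
the root is entered by at least \(k|X|/t\) arcs.

For vertex connectivity, we give a deterministic algorithm running in
\(2^{\Oh(n^{2-1/14}\log^2 n)}\) time, up to a polynomial factor, for every \(k\).
\end{abstract}

\section{Introduction}\label{sec:introduction}

Survivable network design asks for a cheapest network that stays connected when some of its links
or nodes stop working. Its most basic form has a single requirement \(k\): the network must
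tolerate any \(k-1\) failures. This form already contains \textsc{Hamiltonian Cycle}, and it has
been studied for decades through approximation algorithms; see, e.g.,~\cite{bn,kv}. Much less is
known about the time needed to find an exact optimum.

The size of a solution is the first obstacle. A \(k\)-connected subgraph on \(n\) vertices has at
least \(kn/2\) edges, and an inclusion-minimal one has \(\Oh(kn)\) edges~\cite{bjg}. In a simple
graph or digraph, listing the candidates therefore takes \(2^{\Oh(kn\log(2n/k))}\) time.

Fomin, Lokshtanov, Panolan, and Saurabh~\cite{flps} used representative families to solve the
directed case \(k=1\) in \(2^{\Oh(n)}\) time. Agrawal, Misra, Panolan, and Saurabh~\cite{amps}
extended this to a \(2^{\Oh(kn)}\)-time algorithm for edge connectivity in graphs and digraphs.
These algorithms work in matroids of rank proportional to \(kn\), so they still spend a constant
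number of bits on each edge of the solution. For \(k=\Theta(n)\), the bound is that of exhaustive
search. For vertex connectivity, we know of no \(2^{o(n^2)}\)-time algorithm that covers all
values of \(k\).

Two questions remain:
\begin{itemize}
  \item \textbf{Link failures.} Must the exponent grow linearly with \(k\), or can it be nearly
  linear in \(n\) for every requirement?
  \item \textbf{Node failures.} Can the \(2^{\Oh(n^2)}\) bound of exhaustive search be beaten for
  vertex connectivity when \(k\) is arbitrary?
\end{itemize}
We answer both.

\subsection{Our Results and Tools}\label{sec:results}

The input consists of a graph or digraph \(G=(V,E)\) on \(n\ge2\) vertices, nonnegative integer
costs on \(E\), and an integer \(k\ge1\). Parallel edges are allowed and are listed explicitly.
In \textsc{\(k\)-Arc-Connected Spanning Subgraph}, we want a minimum-cost spanning subgraph that
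remains strongly connected after the deletion of any \(k-1\) arcs. For an undirected input, this
means that the subgraph is \(k\)-edge-connected. In
\textsc{\(k\)-Vertex-Connected Spanning Subgraph}, we assume \(n>k\) and delete vertices instead.
The notation \(\Oh^*\) hides a factor polynomial in the input length.

Our first result makes the exponent logarithmic in the requirement.

\begin{theorem}\label{thm:arc}
On graphs and digraphs, \textup{\textsc{\(k\)-Arc-Connected Spanning Subgraph}} is solvable
deterministically in
\[
  \Oh^*\bigl((k+1)^{\Oh(n\log^2 n)}\bigr)
\]
time. In particular, on simple graphs and digraphs it is solvable in
\(\Oh^*(2^{\Oh(n\log^3 n)})\) time for every \(k\).
\end{theorem}

The proof rests on a structural statement. Write \(\rho(X)\) for the number of arcs entering a
vertex set \(X\). A digraph is \emph{rooted \(k\)-connected} from a vertex \(s\) if
\(\rho(X)\ge k\) for every nonempty \(X\subseteq V\setminus\{s\}\). Once a few vertices, which we
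call \emph{hubs}, are excluded, large sets have much larger in-degree than this.

\begin{theorem}\label{thm:hubs}
Let \(H\) be rooted \(k\)-connected from \(s\), with \(N\) vertices other than \(s\). For every
real \(t>0\), there is a set \(S\subseteq V\setminus\{s\}\) with \(|S|\le256N/t\) such that
\[
  \rho(X)\ge\frac{k|X|}{t}\qquad\text{for every }X\subseteq V\setminus(S\cup\{s\}).
\]
\end{theorem}

For \(k=1\), this follows by cutting a spanning arborescence into small pieces. Cutting each of
\(k\) disjoint arborescences in this way would use \(\Oh(kN/t)\) hubs. Theorem~\ref{thm:hubs}
removes the factor \(k\). Its bound has the optimal order, as a directed path with \(k\) copies
of each arc shows.

Our second algorithm handles node failures. It uses different arguments.

\begin{theorem}\label{thm:vertex}
On graphs and digraphs, \textup{\textsc{\(k\)-Vertex-Connected Spanning Subgraph}} is solvable
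deterministically, for every \(k\), in
\[
  \Oh^*\bigl(2^{\Oh(n^{2-1/14}\log^2 n)}\bigr)
\]
time.
\end{theorem}

Both results concern high connectivity. Theorem~\ref{thm:arc} improves on~\cite{amps} once \(k\)
grows faster than \(\log^2 n\log\log n\). Theorem~\ref{thm:vertex} improves on listing the minimal
solutions once \(k\) grows faster than \(n^{13/14}\log n\). For constant \(k\), the earlier
bounds are better. Our algorithms use exponential space.

\smallskip\noindent\textbf{Overview of the methods.}
Both algorithms associate a short summary with an optimal solution. The summary includes a list
of counters, each of which is a sum over the selected edges. We prove that \emph{every} subgraph
with this summary is feasible. A dynamic program then finds a cheapest subgraph for each possible
summary. The summary must be sound for all subgraphs at once, since the dynamic program may
return any of them. This is why a randomized connectivity test is not enough: such a test is
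reliable only for a graph fixed in advance.

\smallskip\textit{Flows on small regions:} A single-commodity flow is summarized by its degrees at
the vertices. Using one flow for each vertex would require \(n^2\) counters. We instead route to a
whole batch of terminals. The terminals that do not receive \(k\) units lie behind a saturated
cut, and we recurse behind that cut with each half of them. Theorem~\ref{thm:hubs} bounds the
sizes of these regions. In total, the flows live on \(\Oh(n\log^2 n)\) vertices.

\smallskip\textit{Slack for vertex cuts:} If one side of a small vertex cut has few vertices, then
these vertices have almost equal neighborhoods. A few counters per vertex determine their
differences exactly. For cuts with two large sides, we fix a subgraph that has a short
description. A small random vertex set \(S\) separates two cases. Explicit matchings handle the
cuts that meet \(S\) substantially on both sides. For the other cuts, two dissimilar neighborhoods
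on one side create enough slack for approximate arguments to give an exact conclusion.

\subsection{Related Work}\label{sec:related}

The closest earlier result is that of Agrawal et al.~\cite{amps}. Recent exact and parameterized
algorithms treat low connectivity, including strongly connected Steiner subgraphs~\cite{jknw} and
\(2\)-vertex-connectivity augmentation~\cite{kk}. Other work takes as its parameter the number of
deleted edges~\cite{bmrs}, or the solution size and the demands~\cite{fml}.

Several of our steps come from algorithms that compute the connectivity of a given graph. The
recursion on terminal batches in Section~\ref{sec:arc} follows Quanrud's shrink-wrapping
method~\cite{quanrud}; related recursions appear in~\cite{cmt,mosenzon}. The algorithms
of~\cite{mosenzon,quanrud} keep the regions small by sampling terminals and perturbing the graph,
and they return approximate cuts. Here Theorem~\ref{thm:hubs} keeps the regions small without any
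loss. An exact randomized algorithm for directed minimum cut in almost-linear time was recently
obtained through arborescences~\cite{flsw}; we do not use it.

The similarity of neighborhoods on the small side of a vertex cut, and the recovery of their
differences from linear measurements, are used in~\cite{bjmy,jnsy,lnpsy}. Testing only an
expanding family of vertex pairs goes back to Gabow~\cite{gabow}. Our greedy fingerprints are in
the style of Kleitman and Winston~\cite{kw}. The dynamic program over counters is the classical
one for integer programs with few constraints~\cite{papa}.

\smallskip\textit{Organization.} Section~\ref{sec:preliminaries} collects the standard tools.
Section~\ref{sec:hubs} proves the hub theorem, and Section~\ref{sec:arc} applies it to arc
connectivity. Section~\ref{sec:vertex} treats vertex connectivity and depends only on the
preliminaries.

\section{Preliminaries}\label{sec:preliminaries}

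\noindent\textbf{Links and cuts.} We call the elements of \(E\) \emph{links}. A directed link
supplies one arc, and an undirected link supplies two opposite arcs. We identify a set of links
with the digraph on \(V\) that it supplies. In both problems, an undirected subgraph is feasible
exactly when this digraph is. Feasibility can be tested in polynomial time by maximum flows.

For disjoint vertex sets \(X,Y\), let \(e(X,Y)\) be the number of arcs from \(X\) to \(Y\). Thus
\(\rho(X)=e(V\setminus X,X)\). The function \(\rho\) is submodular:
\[
  \rho(X)+\rho(Y)\ge\rho(X\cap Y)+\rho(X\cup Y).
\]
For any vertex \(s\), a digraph is \(k\)-arc-connected if and only if both it and its reverse are
rooted \(k\)-connected from \(s\). For a function \(b\) on vertices, we write
\(b(X)=\sum_{u\in X}b(u)\).

\smallskip\noindent\textbf{Three classical theorems.} We use Edmonds' branching theorem, the
convexity of the Lov\'asz extension, and the existence of symmetric equilibria.

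\begin{proposition}[Edmonds~\cite{edmonds}]\label{prop:edmonds}
A digraph is rooted \(k\)-connected from \(s\) if and only if it contains \(k\) arc-disjoint
spanning arborescences directed away from \(s\).
\end{proposition}

\begin{proposition}[Lov\'asz~\cite{lovasz}]\label{prop:lovasz}
Let \(f\) be submodular on the subsets of a finite set \(U\), with \(f(\emptyset)=0\). Let
\(q=\sum_i\mu_i\mathbf 1_{Y_i}\) be a finite sum with \(Y_i\subseteq U\) and \(\mu_i\ge0\). Then
\[
  \int_0^\infty f(\{u:q(u)>\theta\})\,d\theta\le\sum_i\mu_if(Y_i).
\]
\end{proposition}

\begin{proposition}[Nash~\cite{nash}]\label{prop:nash}
For every real square matrix \(C\), there is a probability vector \(x\) such that every index
\(u\) with \(x_u>0\) minimizes \((Cx)_u\).
\end{proposition}

\smallskip\noindent\textbf{Sampling.} A binomial variable with mean \(m\) is below \(m/2\) with
probability at most \(e^{-m/8}\), and above \(2m\) with probability at most \(e^{-m/3}\). We also
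use the following \emph{hitting bound}. If each of \(r\ge1\) sets contains at least a \(\delta\)
fraction of a finite universe, then some set of at most \(1+(\ln r)/\delta\) elements meets them
all. Indeed, \(\lfloor1+(\ln r)/\delta\rfloor\) independent uniform elements succeed with positive
probability. Randomness and equilibria occur only in existence proofs.

\smallskip\noindent\textbf{Optimization with counters.} Suppose that each link has an explicit
list of \emph{options}, each with a cost and a vector in \(\mathbb Z_{\ge0}^M\). A
\emph{selection} takes one option for every link. Its cost and its vector are the corresponding
sums.

\begin{lemma}\label{lem:table}
Let \(Z\ge1\) be an integer. In time polynomial in \((Z+1)^M\) and the length of the lists, we can
compute, for every \(z\in\mathbb Z_{\ge0}^M\) with \(\|z\|_1\le ZM\), a cheapest selection with
vector \(z\), or report that there is none.
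\end{lemma}

\begin{proof}
There are \(\binom{ZM+M}{M}\le(e(Z+1))^M\) such vectors. Process the links in order, and store a
cheapest partial selection for each vector. Each entry is obtained from the previous table by
trying all options of the current link. Since the vectors are nonnegative, no partial sum of a
relevant selection leaves the table.
\qed
\end{proof}

\section{Hubs in rooted digraphs}\label{sec:hubs}

We prove Theorem~\ref{thm:hubs}. In this section, \(H\) is rooted \(k\)-connected from \(s\). For
\(\lambda>0\) and \(S\subseteq V\setminus\{s\}\), define the \emph{deficiency}
\[
  \df(S,\lambda)=\max\{\lambda|X|-\rho(X):X\subseteq V\setminus(S\cup\{s\})\}.
\]
It is nonnegative, since \(X\) may be empty. It does not increase when \(S\) grows or \(\lambda\)
decreases. Our aim is a small set \(S\) with \(\df(S,k/t)=0\).

The proof has three steps. We first show that a suitably weighted family of vertex sets has many
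outgoing arcs. We then deduce that a single new hub can reduce the deficiency substantially.
Finally, we add hubs in phases while slowly decreasing \(\lambda\).

\subsection{A weighted family has many outgoing arcs}

Rooted connectivity bounds the number of arcs entering a set, whereas a useful hub needs many arcs
leaving it. The next two lemmas pass from one to the other.

\begin{lemma}\label{lem:weights}
Let \(U\) be a nonempty finite set, and let \(v\in Y_v\subseteq U\) for each \(v\in U\). There are
weights \(\mu_v\ge0\) such that \(q=\sum_v\mu_v\mathbf 1_{Y_v}\) satisfies \(q(u)\ge1\) for all
\(u\in U\), and \(q(v)=1\) whenever \(\mu_v>0\).
\end{lemma}

\begin{proof}
Put \(C_{uv}=1\) if \(u\in Y_v\), and \(C_{uv}=0\) otherwise. Take \(x\) from
Proposition~\ref{prop:nash}, and let \(c=\min_u(Cx)_u\). If \(x_v>0\), then
\(c=(Cx)_v\ge x_v>0\). The weights \(\mu=x/c\) have the required properties.
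\qed
\end{proof}

\begin{lemma}\label{lem:leaving}
Let \(P\subseteq U\subseteq V\setminus\{s\}\). For each \(v\in P\), let \(v\in Y_v\subseteq U\)
and \(\mu_v>0\). Suppose that \(q=\sum_{v\in P}\mu_v\mathbf 1_{Y_v}\) is at least \(1\) on \(U\)
and equals \(1\) on \(P\). Then
\[
  \sum_{v\in P}\mu_v\,e(Y_v,U\setminus Y_v)\ge k\mu(P)-\rho(U).
\]
\end{lemma}

\begin{proof}
Fix one of the \(k\) arborescences from Proposition~\ref{prop:edmonds}. For each \(v\in P\), take
the part of its path from \(s\) to \(v\) that starts at the last vertex outside \(U\). Let \(T\)
be the union of the arc sets of these paths. Let \(W\subseteq U\) be the set of heads of arcs in
\(T\), and let \(r\) be the number of arcs of \(T\) entering \(U\).

Every vertex of \(W\) has in-degree one in \(T\), and the vertices of \(U\setminus W\) are not
incident with \(T\). Writing \(d^+\) for out-degree in \(T\), we have
\[
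  \sum_{u\in W}(d^+(u)-1)=-r.
\]
Moreover, \(d^+(u)\ge1\) for \(u\in W\setminus P\), since all the paths end in \(P\).

At least one arc of \(T\) enters \(Y_v\), because the path to \(v\) starts outside \(Y_v\). Hence
the number \(\ell_v\) of arcs of \(T\) leaving \(Y_v\) satisfies
\[
  \ell_v\ge1+\sum_{u\in W\cap Y_v}(d^+(u)-1).
\]
For every \(u\in W\), we have \(q(u)(d^+(u)-1)\ge d^+(u)-1\). On \(P\), this holds because
\(q(u)=1\). Outside \(P\), it holds because \(q(u)\ge1\) and \(d^+(u)\ge1\). Therefore
\[
  \sum_{v\in P}\mu_v\ell_v\ge\mu(P)+\sum_{u\in W}q(u)(d^+(u)-1)\ge\mu(P)-r.
\]
All arcs counted by \(\ell_v\) end in \(U\setminus Y_v\). Sum over the \(k\) arborescences. They
are arc-disjoint, so their values of \(r\) add up to at most \(\rho(U)\).
\qed
\end{proof}

\subsection{Adding one hub}

A vertex that barely reduces the deficiency belongs to a set that is cheap to remove from a
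maximizer. We weight these sets by Lemma~\ref{lem:weights}, discard the vertices that are covered
heavily, and apply Lemma~\ref{lem:leaving}.

\begin{lemma}\label{lem:one-hub}
Suppose that \(\beta=\df(S,\lambda)>0\), and let \(U\) attain this maximum. Then some \(v\in U\)
satisfies
\[
  \df(S\cup\{v\},\lambda)\le\beta-\frac{k\beta}{4\lambda|U|}.
\]
\end{lemma}

\begin{proof}
Write \(\varphi(X)=\lambda|X|-\rho(X)\), and put
\[
  \gamma=\max_{v\in U}\bigl(\beta-\df(S\cup\{v\},\lambda)\bigr),\qquad
  r=\frac{\lambda|U|}{\beta}\ge1.
\]
We must show that \(k\le4r\gamma\). For \(Y\subseteq U\), define
\(f(Y)=\beta-\varphi(U\setminus Y)\). This function is nonnegative and submodular, with
\(f(\emptyset)=0\) and \(f(U)=\beta\).

\smallskip\noindent\textbf{Choosing the sets.}
Fix \(v\in U\), and let \(X\) attain \(\df(S\cup\{v\},\lambda)\). Since \(\varphi\) is
supermodular and \(X\cup U\) avoids \(S\cup\{s\}\),
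\[
  \varphi(X\cap U)\ge\varphi(X)+\varphi(U)-\varphi(X\cup U)\ge\varphi(X).
\]
Thus \(Y_v=U\setminus X\) contains \(v\) and satisfies \(f(Y_v)\le\gamma\). Apply
Lemma~\ref{lem:weights} to these sets. Let \(P=\{v:\mu_v>0\}\) and \(m=\mu(P)>0\).

\smallskip\noindent\textbf{Discarding heavily covered vertices.}
Proposition~\ref{prop:lovasz} gives
\[
  \int_0^\infty f(\{u:q(u)>\theta\})\,d\theta\le\gamma m.
\]
The integrand is nonnegative and equals \(\beta\) for \(\theta<1\). It follows that
\(\beta\le\gamma m\), and that some \(\theta\in[1,2)\) gives a set \(Z=\{u:q(u)>\theta\}\) with
\(f(Z)\le\gamma m\). Put \(U'=U\setminus Z\) and \(Y'_v=Y_v\setminus Z\). Then
\(P\subseteq U'\), and \(1\le q<2\) on \(U'\). Also,
\begin{equation}\label{eq:boundary}
  \rho(U')=\lambda|U'|-\beta+f(Z)\le(r-1)\beta+\gamma m\le r\gamma m.
\end{equation}

\smallskip\noindent\textbf{Counting outgoing arcs.}
By submodularity and nonnegativity, \(f(Y_v\cup Z)-f(Z)\le f(Y_v)\le\gamma\). On the other hand,
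\begin{align*}
  f(Y_v\cup Z)-f(Z)&=\varphi(U')-\varphi(U'\setminus Y'_v)\\
  &=\lambda|Y'_v|+e(Y'_v,U'\setminus Y'_v)-e(V\setminus U',Y'_v).
\end{align*}
Hence \(e(Y'_v,U'\setminus Y'_v)\le\gamma+e(V\setminus U',Y'_v)\). Multiply by \(\mu_v\) and sum
over \(P\). An arc entering \(U'\) at \(u\) contributes \(q(u)<2\) to the right-hand side.
Lemma~\ref{lem:leaving}, applied to \(U'\) and the sets \(Y'_v\), now yields
\[
  km-\rho(U')\le\sum_{v\in P}\mu_v\,e(Y'_v,U'\setminus Y'_v)\le\gamma m+2\rho(U').
\]
By \eqref{eq:boundary}, \(km\le\gamma m+3r\gamma m\le4r\gamma m\), as required.
\qed
\end{proof}

\subsection{Constructing the hub set}

Lemma~\ref{lem:one-hub} is weak when the maximizer is large compared with its deficiency. A small
decrease in \(\lambda\) rules this out.

\begin{proof}[of Theorem~\ref{thm:hubs}]
Put \(\delta=k/t\). For \(i\ge0\), let
\[
  \lambda_i=\delta(1+2^{-i}),\qquad \Delta_i=2\delta N4^{-i}.
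\]
We construct sets \(S_0\subseteq S_1\subseteq\cdots\) with \(\df(S_i,\lambda_i)\le\Delta_i\). The
set \(S_0=\emptyset\) satisfies this bound.

Given \(S_i\), start with \(S=S_i\). While \(\df(S,\lambda_{i+1})>\Delta_{i+1}\), add the vertex
supplied by Lemma~\ref{lem:one-hub}. Let \(S_{i+1}\) be the resulting set. In each step, the
maximizer \(U\) avoids \(S_i\) and has \(\lambda_{i+1}|U|-\rho(U)>0\). Consequently,
\[
  \delta2^{-i-1}|U|=(\lambda_i-\lambda_{i+1})|U|\le\lambda_i|U|-\rho(U)\le\Delta_i,
\]
so \(|U|\le4N2^{-i}\). The step therefore reduces the deficiency by at least
\[
  \frac{k\Delta_{i+1}}{4\cdot2\delta\cdot4N2^{-i}}=\frac{k2^{-i}}{64}.
\]
The deficiency starts at no more than \(\Delta_i\) and stays nonnegative. Thus the phase adds at
most \(64\cdot2^i\Delta_i/k=128\cdot2^{-i}N/t\) vertices.

The union \(S\) of all the sets \(S_i\) has at most \(256N/t\) vertices. For every \(i\), we have
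\(\df(S,\delta)\le\df(S_i,\lambda_i)\le\Delta_i\). Since \(\Delta_i\) tends to zero,
\(\df(S,\delta)=0\).
\qed
\end{proof}

\section{Arc and edge connectivity}\label{sec:arc}

We now turn hubs into a summary of rooted connectivity. Applying this summary to a solution and to
its reverse will prove Theorem~\ref{thm:arc}.

\subsection{What the summary records}

Fix a root \(s\), and let \(J=\lceil\log_2 n\rceil\).

\begin{definition}\label{def:scheme}
A \emph{scheme} is a forest of at most \(J\) rooted trees. Each node \(i\) carries sets
\(W_i\subseteq U_i\subseteq V\setminus\{s\}\), where \(U_i\ne\emptyset\) is its \emph{region}. If
\(W_i=\emptyset\), then \(i\) is a leaf. Otherwise, it has two children, both with region \(W_i\).
The \emph{size} of the scheme is \(\sum_i|U_i|\).

A \emph{witness} for the scheme in a digraph consists of an arc set \(F\) and subsets
\(F_i\subseteq F\), where every arc of \(F_i\) has its head in \(U_i\). The \emph{profile} of the
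witness lists, for each node \(i\), the number of arcs of \(F\) entering \(W_i\) and the in-degree
and out-degree in \(F_i\) of each vertex of \(U_i\).
\end{definition}

A scheme is determined by its root regions and by one bit for each vertex of each region, which
records membership in \(W_i\). Thus the schemes of size \(\Oh(n\log^2 n)\) can be listed in
\(2^{\Oh(n\log^2 n)}\) time.

\subsection{A small scheme certifies rooted connectivity}

\begin{lemma}\label{lem:scheme}
Let \(H\) be rooted \(k\)-connected from \(s\). There are a scheme of size \(\Oh(n\log^2 n)\) and
a witness for it in \(H\) with the following properties. The entries of the profile sum to at most
\(3k\sum_i|U_i|\). Every digraph on \(V\) that has a witness with this profile is rooted
\(k\)-connected from \(s\).
\end{lemma}

\begin{proof}
Let \(F\) be the union of \(k\) arc-disjoint spanning arborescences of \(H\) rooted at \(s\). In
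this proof, \(\rho\) refers to \(F\). Every vertex other than \(s\) has in-degree \(k\) in \(F\).

Put \(N=n-1\), \(S_0=V\setminus\{s\}\), and \(S_J=\emptyset\). For \(0<j<J\), obtain \(S_j\) by
applying Theorem~\ref{thm:hubs} to \(F\) with \(t=2^j\). For all \(0\le j\le J\), we then have
\begin{equation}\label{eq:levels}
  |S_j|\le\frac{256N}{2^j},\qquad
  \rho(X)\ge\frac{k|X|}{2^j}\quad\text{for }X\subseteq V\setminus(S_j\cup\{s\}).
\end{equation}
For \(j=J\), the second inequality follows from \(|X|\le2^J\).

\smallskip\noindent\textbf{The construction.}
Each node \(i\) will also have a nonempty set \(T_i\subseteq U_i\) of terminals. For each
\(0\le j<J\) with \(S_j\setminus S_{j+1}\ne\emptyset\), create a tree whose root has region
\(V\setminus(S_{j+1}\cup\{s\})\) and terminal set \(S_j\setminus S_{j+1}\).

To process a node \(i\), consider the arcs of \(F\) with heads in \(U_i\), each with capacity one.
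Merge \(V\setminus U_i\) into a source, and join each terminal to a new sink by an arc of capacity
\(k\). Take an integral maximum flow, and let \(F_i\) consist of the arcs of \(F\) that it uses.
For \(u\in U_i\), let \(b_i(u)\ge0\) be the in-degree minus the out-degree of \(u\) in \(F_i\).
This is the flow sent from \(u\) to the sink.

The cut whose sink side contains exactly the vertices \(X\) of \(U_i\) has capacity
\(\rho(X)+k|T_i\setminus X|\). Let \(W_i\) give a minimum cut, choosing \(W_i=\emptyset\) if
possible. The max-flow min-cut theorem gives
\begin{equation}\label{eq:saturated}
  b_i(u)=k\quad\text{for }u\in T_i\setminus W_i,\qquad b_i(W_i)=\rho(W_i).
\end{equation}
If \(W_i\ne\emptyset\), comparison with the empty set shows that
\begin{equation}\label{eq:region-cut}
  k\le\rho(W_i)<k|T_i\cap W_i|.
\end{equation}
In particular, \(T_i\cap W_i\) has at least two elements. Split it as evenly as possible into the
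terminal sets of the two children, and process both children.

\smallskip\noindent\textbf{Bounding the size.}
The terminal sets are halved at each step, and a node with one terminal is a leaf. Each tree
therefore has depth at most \(J\). In the tree for \(j\), all regions avoid \(S_{j+1}\), so
\eqref{eq:levels} and \eqref{eq:region-cut} imply \(|W_i|\le2^{j+1}|T_i|\). At any fixed depth,
the terminal sets are disjoint subsets of \(S_j\). The regions at the next depth thus have total
size at most
\[
  2\cdot2^{j+1}|S_j|\le1024N.
\]
Summing over depths and trees gives size \(\Oh(NJ^2)\). Finally, \(|F_i|\le k|U_i|\) and
\(\rho(W_i)\le k|U_i|\), so node \(i\) contributes at most \(3k|U_i|\) to the sum of the profile.

\smallskip\noindent\textbf{Soundness.}
Consider a witness \(F',(F'_i)\) with the same profile in any digraph on \(V\). Let \(\rho'\)
count entering arcs of \(F'\). Summing the degree differences of \(F'_i\), and using
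\eqref{eq:saturated}, we obtain
\begin{equation}\label{eq:transfer}
  \rho'(X)\ge b_i(X)\quad\text{for }X\subseteq U_i,\qquad \rho'(W_i)=b_i(W_i).
\end{equation}
We claim that \(\rho'(X)\ge k\) whenever \(X\subseteq U_i\) meets \(T_i\). We use induction from
the leaves. If \(X\) meets \(T_i\setminus W_i\), the claim follows from \eqref{eq:saturated} and
\eqref{eq:transfer}. This covers the leaves. Otherwise, \(X\cap W_i\) meets the terminal set of a
child, so \(\rho'(X\cap W_i)\ge k\). By \eqref{eq:transfer},
\[
  \rho'(X\cup W_i)\ge b_i(X\cup W_i)\ge b_i(W_i)=\rho'(W_i).
\]
Submodularity gives \(\rho'(X)\ge\rho'(X\cap W_i)+\rho'(X\cup W_i)-\rho'(W_i)\ge k\), proving the
claim.

Now let \(X\subseteq V\setminus\{s\}\) be nonempty, and let \(j\) be the largest index with
\(X\cap S_j\ne\emptyset\). This index exists and is smaller than \(J\). The set \(X\) lies in the
root region of the tree for \(j\) and meets its terminal set. Hence \(\rho'(X)\ge k\).
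\qed
\end{proof}

\subsection{The algorithm}

\begin{proof}[of Theorem~\ref{thm:arc}]
Enumerate all pairs of schemes within the size bound of Lemma~\ref{lem:scheme}. The first scheme
is intended for the solution and the second for its reverse. Together, their profiles have
\(M=\sum_i(2|U_i|+1)=\Oh(n\log^2 n)\) coordinates.

\smallskip\noindent\textbf{Options.}
A link can be omitted, with zero cost and zero vector. Otherwise, we pay its cost once and
specify, for each arc it supplies, which sets of the first witness contain that arc. We do the
same for the reversed arcs and the second witness. The restrictions in
Definition~\ref{def:scheme} concern one arc at a time, and each profile entry is a sum over arcs.
Thus a link has \(2^{\Oh(M)}\) options, and the selections are exactly the subgraphs equipped with
two witnesses.

Apply Lemma~\ref{lem:table} with \(Z=2k\). Test the subgraph of each computed selection for
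feasibility. Return a cheapest feasible subgraph found over all pairs of schemes, or report
infeasibility if there is none.

\smallskip\noindent\textbf{Correctness and running time.}
Only feasible subgraphs are returned. If \(H\) is an optimum, apply Lemma~\ref{lem:scheme} to
\(H\) and to its reverse. The two profiles form a vector of norm at most \(2kM\). For this pair of
schemes and this vector, the table holds a subgraph \(H'\) that costs no more than \(H\). By the
lemma, both \(H'\) and its reverse are rooted \(k\)-connected, so \(H'\) is an optimum.

There are \(2^{\Oh(n\log^2 n)}\) pairs of schemes, and each takes \(\Oh^*((k+1)^{\Oh(M)})\) time.
A feasible simple instance has \(k<n\), which gives the second bound.
\qed
\end{proof}

\section{Vertex connectivity}\label{sec:vertex}

We prove Theorem~\ref{thm:vertex}. We first express vertex cuts as empty rectangles in a bipartite
graph. We then exclude rectangles with two large sides by fixing some edges, and rectangles with a
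small side by recording counters.

Among parallel links, we keep only a cheapest one. We assume that \(n\) exceeds a sufficiently
large absolute constant, since the remaining instances can be solved by enumeration. The
parameters are
\begin{equation}\label{eq:parameters}
  g=\Bigl\lfloor\frac{n^{1/14}}{4}\Bigr\rfloor,\qquad D=\frac ng,\qquad
  \sigma=\frac{n}{8g^4},\qquad \tau=\frac{\sigma}{16g}=\frac{n}{128g^5}.
\end{equation}

\subsection{Cuts as holes}

Associate with a digraph on \(V\) a bipartite graph whose two sides are copies of \(V\), called
\emph{rows} and \emph{columns}. Join row \(v\) to column \(u\) if \(u=v\) or \(uv\) is an arc. A
\emph{hole} is a pair \((L,R)\) of a nonempty set of rows and a nonempty set of columns with no
edge between them. Its \emph{size} is \(|L|+|R|\). The holes are precisely the pairs of disjoint
nonempty vertex sets with no arc from \(R\) to \(L\). Consequently, the digraph is
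\(k\)-vertex-connected if and only if every hole has size at most
\[
  h=n-k.
\]

Until Section~\ref{sec:vertex-algorithm}, we fix a bipartite graph \(H\) with \(n\) rows and \(n\)
columns in which every hole has size at most \(h\), where \(h\ge1\). This assumption is symmetric
in rows and columns. For a row or column \(x\), let \(N(x)\) be its neighborhood, and let
\(\nN(x)\) be the set of its nonneighbors on the opposite side. For a set \(X\), let \(N(X)\) be
the union of the neighborhoods of its members. If \(\nN(x)\) is nonempty, it forms a hole with
\(x\). Hence
\begin{equation}\label{eq:degree}
  |\nN(x)|\le h-1\qquad\text{for every }x.
\end{equation}

For a set \(X\) of rows and a set \(Y\) of columns, let \(\alpha(X,Y)\) be the largest size of an
independent set in the induced graph \(H[X,Y]\). By K\H{o}nig's theorem, it equals \(|X|+|Y|\)
minus the size of a maximum matching. We use two consequences repeatedly. First, if an edge set
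\(F\) contains a maximum matching of \(H[X,Y]\), then every subset of \(X\cup Y\) that spans no
edge of \(F\) has size at most \(\alpha(X,Y)\). Second, for every row \(a\) and column \(w\),
\begin{equation}\label{eq:alpha}
  \alpha(\nN(w),\nN(a))\le h.
\end{equation}
Indeed, an independent set that meets both sides is a hole, and one that meets only one side is
bounded by \eqref{eq:degree}.

\subsection{Creating slack}

Two rows \(a,v\) are \emph{near} if \(|N(a)\mathbin{\triangle}N(v)|\le D\), and \emph{far}
otherwise. For far rows, \eqref{eq:degree} implies
\begin{equation}\label{eq:far}
  |\nN(a)\cap\nN(v)|=\frac{|\nN(a)|+|\nN(v)|-|N(a)\mathbin{\triangle}N(v)|}{2}\le h-\frac D2.
\end{equation}
An independent set of size close to \(h\) whose columns avoid both neighborhoods must then gain
much of its size from unmatched rows. Deleting a random set of rows removes some of them.

\begin{lemma}\label{lem:slack}
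There are a set \(S\) of at most \(2n/g^3\) rows and a set \(F_0\) of at most \(2n^2/g\) edges of
\(H\) with the following properties. Write \(N_0(v)\) for the neighborhood of \(v\) in \(F_0\).
\begin{enumerate}
  \item[\textup{(a)}] For all far rows \(a,v\) and every column \(w\),
  \[
    \alpha\bigl(\nN(w)\setminus S,\ \nN(a)\cap\nN(v)\bigr)\le h-\sigma.
  \]
  \item[\textup{(b)}] For all far rows \(a,v\) and every column \(w\),
  \[
    \alpha\bigl(\nN(w)\setminus S,\ \nN(a)\setminus N_0(v)\bigr)\le h-4\tau.
  \]
  \item[\textup{(c)}] If \((L,R)\) is a hole of \(F_0\), then \(H\) has fewer than \(2ng\) edges
  between \(L\) and \(R\).
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent\textbf{Choosing the rows.}
Include each row in \(S\) independently with probability \(g^{-3}\). Fix \(a,v,w\), and put
\(Y=\nN(a)\cap\nN(v)\). Choose a maximum matching of \(H[\nN(w),Y]\), and let \(Q\) be the set of
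rows of \(\nN(w)\) that it leaves uncovered. By \eqref{eq:alpha}, \(|Y|+|Q|\le h\). Restricting
the matching to the rows outside \(S\) shows that
\[
  \alpha(\nN(w)\setminus S,Y)\le|Y|+|Q\setminus S|.
\]
If \(|Q|\le D/4\), then \eqref{eq:far} bounds this by \(h-D/4\le h-\sigma\). Otherwise,
\(|Q\cap S|\) has mean at least \(2\sigma\), so it is at least \(\sigma\) except with probability
\(e^{-\sigma/4}\). There are at most \(n^3\) triples. Hence we can fix \(S\) satisfying (a) and
the size bound.

\smallskip\noindent\textbf{Choosing the edges.}
Include each edge of \(H\) in \(F_0\) independently with probability \(1/g\). Fix \(a,v,w\), keep
the notation \(Y\), and put \(X=\nN(w)\setminus S\). If \(\alpha(X,\nN(a))\le h-\sigma/2\), then
(b) holds. Otherwise, (a) gives
\[
  \alpha(X,\nN(a))-\alpha(X,Y)\ge\sigma/2.
\]
Start with a maximum matching \(M\) of \(H[X,Y]\), and augment it to a maximum matching \(M'\) of
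\(H[X,\nN(a)]\). Augmentation keeps covered columns covered, so \(M'\) covers exactly \(|M|\)
columns of \(Y\). Let \(Q'\) be the set of columns of \(\nN(a)\setminus Y\) left uncovered by
\(M'\). Then \(Q'\subseteq N(v)\), and
\[
  |Q'|=|\nN(a)\setminus Y|-(|M'|-|M|)=\alpha(X,\nN(a))-\alpha(X,Y)\ge\sigma/2.
\]
Restricting \(M'\) to the columns outside \(N_0(v)\), and using \eqref{eq:alpha}, we obtain
\[
  \alpha(X,\nN(a)\setminus N_0(v))\le h-|Q'\cap N_0(v)|.
\]
The variable \(|Q'\cap N_0(v)|\) has mean at least \(\sigma/(2g)=8\tau\). Thus (b) fails for this
triple with probability at most \(e^{-\tau}\).

A pair \((L,R)\) spanning at least \(2ng\) edges of \(H\) is a hole of \(F_0\) with probability at
most \(e^{-2n}\), and there are at most \(4^n\) pairs. The total probability that (b), (c), or the
bound on \(|F_0|\) fails therefore tends to zero.
\qed
\end{proof}

\subsection{Holes with two large sides}\label{sec:large}

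Call an edge set \emph{succinct} if it is the union of \(\Oh(n^2\log n/g)\) listed edges and of
stars centered at distinct rows and columns, where the leaf set of each star differs in at most
\(3D\) elements from one of \(4g\) listed reference sets. The constant in this definition is
absolute and is determined by the construction below. A succinct set may have \(\Omega(n^2)\)
edges, but it is described by \(\Oh(n^2\log^2 n/g)\) bits.

We first handle the holes whose rows nearly avoid \(S\).

\begin{lemma}\label{lem:one-sided}
Let \(S\) be as in Lemma~\ref{lem:slack}. There is a succinct set \(F\subseteq E(H)\), using only
stars centered at rows and at most \(2g\) reference sets, such that every hole \((L,R)\) of \(F\)
with \(|L|,|R|>D\) and \(|L\cap S|<\tau\) has size at most \(h\).
\end{lemma}

\begin{proof}
The set \(F\) consists of \(F_0\) and two further parts.

\smallskip\noindent\textbf{Popular rows.}
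A row is \emph{heavy} if at least \(D/2\) rows are near it, and \emph{popular} if it is near a
heavy row. Put all edges of the popular rows into \(F\). To describe them, take a maximal set of
heavy rows whose neighborhoods pairwise differ in more than \(2D\) elements. No row is near two of
them, so there are at most \(2n/D=2g\) of them. The neighborhood of any popular row differs from
one of theirs in at most \(3D\) elements.

\smallskip\noindent\textbf{Matchings for fingerprints.}
Let \(\ell=128g^4\), so that \(n/\ell=\sigma/16\). For a set \(K\) of rows, let \(\cl(K)\) be the
set of rows \(x\) with \(|N(x)\setminus N(K)|\le n/\ell\). Define \(\cl\) for sets of columns in
the same way. For a set \(L_0\) of at most \(\ell\) rows and a set \(R_0\) of at most \(\ell\)
columns, put
\[
  \Lambda(L_0,R_0)=\{(a,v,w):a,v\in\cl(L_0)\text{ are far},\ w\in\cl(R_0)\}.
\]
There are at most \((n+1)^{2\ell}\) such pairs. By the hitting bound, a set \(\mathcal T\) of
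\(\Oh(g^{11}\log n)\) triples meets every \(\Lambda(L_0,R_0)\) of size at least
\(n^3/(1024g^7)\). We may assume that the two rows of each triple are far. For each
\((a,v,w)\in\mathcal T\), put a maximum matching of
\[
  H[\nN(w)\setminus S,\ \nN(a)\cap\nN(v)]
\]
into \(F\). This adds \(\Oh(ng^{11}\log n)\) edges. Since \(g^{12}\le n\), the set \(F\) is
succinct.

Suppose that \((L,R)\) is a hole of \(F\) as in the statement, with \(|L|+|R|>h\). We derive a
contradiction in two cases.

\smallskip\noindent\textbf{Some row \(a\in L\) is far from at most \(\tau\) rows of \(L\).}
Let \(L_1\) consist of the rows of \(L\) near \(a\), including \(a\). Since
\(|L_1|\ge D-\tau\ge D/2\), the row \(a\) is heavy and all rows of \(L_1\) are popular. Hence
\((L_1,R)\) is a hole of \(H\). This forces \(L_1\ne L\). Choose \(v\in L\setminus L_1\) and
\(w\in R\). Then \(a\) and \(v\) are far, and
\[
  L_1\setminus S\subseteq\nN(w)\setminus S,\qquad R\subseteq\nN(a)\setminus N_0(v).
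\]
The set \((L_1\setminus S)\cup R\) is independent in \(H\) and has more than \(h-2\tau\) elements.
This contradicts Lemma~\ref{lem:slack}(b).

\smallskip\noindent\textbf{Every row of \(L\) is far from more than \(\tau\) rows of \(L\).}
Put \(\kappa=4ng/\tau=512g^6\). Let \(L^*\) consist of the rows of \(L\) with at most \(\kappa\)
neighbors in \(R\), where neighbors are taken in \(H\). Define \(R^*\subseteq R\) symmetrically.
By Lemma~\ref{lem:slack}(c), both \(L\setminus L^*\) and \(R\setminus R^*\) have at most
\(\tau/2\) elements.

Starting with \(L_0=\emptyset\), repeatedly add to \(L_0\) a row of \(L^*\setminus\cl(L_0)\). Each
step adds more than \(n/\ell\) columns to \(N(L_0)\). We end with \(L_0\subseteq L^*\) such that
\(|L_0|\le\ell\) and \(L^*\subseteq\cl(L_0)\). Construct \(R_0\subseteq R^*\) likewise. Counting
only triples in \(L^*\times L^*\times R^*\) gives
\[
  |\Lambda(L_0,R_0)|\ge\frac D2\cdot\frac\tau2\cdot\frac D2=\frac{n^3}{1024g^7}.
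\]
Thus some \((a,v,w)\in\mathcal T\) belongs to \(\Lambda(L_0,R_0)\). Since \(2^{23}g^{14}\le n\), we
have \(\ell\kappa=2^{16}g^{10}\le\sigma/16\). Therefore
\[
  |N(a)\cap R|\le|N(a)\setminus N(L_0)|+|N(L_0)\cap R|\le\frac n\ell+\ell\kappa\le\frac\sigma8.
\]
The same bound holds for \(|N(v)\cap R|\) and \(|N(w)\cap L|\). Consider
\[
  L'=L\setminus(S\cup N(w)),\qquad R'=R\setminus(N(a)\cup N(v)).
\]
These sets satisfy \(|L'|+|R'|>h-\tau-3\sigma/8>h-\sigma\). They span no edge of \(F\), and they
lie in the graph from which we took the maximum matching for \((a,v,w)\). By
Lemma~\ref{lem:slack}(a), \(|L'|+|R'|\le h-\sigma\), a contradiction.
\qed
\end{proof}

The remaining large holes meet the sampled sets on both sides. These sets are small enough that we
can afford exact matchings for an expanding family of pairs between them.

\begin{lemma}\label{lem:large}
There is a succinct set \(F\subseteq E(H)\) such that every hole \((L,R)\) of \(F\) with
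\(|L|,|R|>D\) has size at most \(h\).
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{lem:slack} and~\ref{lem:one-sided} twice, exchanging rows and columns the second
time. This gives a set \(S\) of rows, a set \(S'\) of columns, and two edge sets. Put both edge
sets into \(F\). It remains to treat holes with \(|L\cap S|\ge\tau\) and \(|R\cap S'|\ge\tau\).

Consider the products \(X\times Y\subseteq S\times S'\) with \(|X|=|Y|=\lceil\tau\rceil\). There
are at most \(n^{2\lceil\tau\rceil}\) of them, and each contains at least a
\(\tau^2g^6/(4n^2)\) fraction of \(S\times S'\). By the hitting bound, some set \(\Pi\) of
\[
  \Oh\Bigl(\frac{n^2\log n}{g^6\tau}\Bigr)=\Oh\Bigl(\frac{n\log n}{g}\Bigr)
\]
pairs meets them all. For each \((a,w)\in\Pi\), add to \(F\) all edges at \(a\), all edges at
\(w\), and a maximum matching of \(H[\nN(w),\nN(a)]\). These are at most \(3n\) edges per pair, so
\(F\) is succinct.

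A remaining hole has \(a\in L\) and \(w\in R\) for some \((a,w)\in\Pi\). Since \(F\) contains all
edges at \(a\) and \(w\), we have \(L\subseteq\nN(w)\) and \(R\subseteq\nN(a)\). The matching and
\eqref{eq:alpha} give \(|L|+|R|\le h\).
\qed
\end{proof}

\subsection{Holes with a small side}

Identify both sides of \(H\) with \(V\). Given \emph{test sets} \(Z_0,\dots,Z_r\subseteq V\), the
\emph{signature} of a bipartite graph lists, for each row and column, the number of its neighbors
in each test set.

\begin{lemma}\label{lem:small}
There are \(\Oh(D\log n)\) test sets with the following property. If a bipartite graph \(H'\) has
the same signature as \(H\), then every hole \((L,R)\) of \(H'\) with \(\min\{|L|,|R|\}\le D\) has
size at most \(h\).
\end{lemma}

\begin{proof}
\noindent\textbf{Choosing the tests.}
Take \(Z_0=V\). For two rows or two columns \(x,y\), put
\(d_{xy}=\mathbf 1_{N(y)}-\mathbf 1_{N(x)}\). Let \(z\in\{-1,0,1\}^V\) have at most \(2D\) nonzero
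entries and differ from \(d_{xy}\). A uniformly random subset \(Z\subseteq V\) satisfies
\(z(Z)\ne d_{xy}(Z)\) with probability at least \(1/2\). There are at most \(2n^2(2n+1)^{2D}\)
choices of \((x,y,z)\). By the hitting bound, \(\Oh(D\log n)\) sets distinguish \(z\) from
\(d_{xy}\) for all these choices. Use them as the other test sets.

\smallskip\noindent\textbf{Transferring a hole to \(H\).}
Write \(N'\) for neighborhoods in \(H'\). Suppose that \(H'\) has a hole \((L,R)\) of size greater
than \(h\) with a side of size at most \(D\). By symmetry, assume \(|L|\le D\). We may take
\(R=V\setminus N'(L)\), so \(|N'(L)|<n-h+|L|\). The test \(Z_0\) and \eqref{eq:degree} give
\(|N'(x)|=|N(x)|>n-h\) for every row \(x\). Hence
\[
  |N'(L)\setminus N'(x)|<|L|\le D\qquad\text{for every }x\in L.
\]
For \(x,y\in L\), the vector \(\mathbf 1_{N'(y)}-\mathbf 1_{N'(x)}\) thus has at most \(2D\)
nonzero entries. It agrees with \(d_{xy}\) on every test, so it equals \(d_{xy}\). In particular,
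\(N'(y)\setminus N'(x)=N(y)\setminus N(x)\). Fixing \(x\in L\), we obtain
\[
  |N(L)|=|N(x)|+\Bigl|\bigcup_{y\in L}\bigl(N(y)\setminus N(x)\bigr)\Bigr|=|N'(L)|.
\]
Therefore \((L,V\setminus N(L))\) is a hole of \(H\) of size greater than \(h\), which is
impossible.
\qed
\end{proof}

\subsection{The algorithm}\label{sec:vertex-algorithm}

\begin{proof}[of Theorem~\ref{thm:vertex}]
Enumerate all descriptions of succinct sets \(F\) and all lists of \(\Oh(D\log n)\) test sets.
There are \(2^{\Oh(n^2\log^2 n/g)}\) choices. Discard a choice if \(F\) is not contained in the
bipartite graph associated with \(G\).

\smallskip\noindent\textbf{Options.}
A link that supplies an edge of \(F\) must be selected. Any other link may be selected or omitted.
The vector of a selected link is its contribution to the signature. The edges joining a row to its
own column are always present, and we leave their fixed contribution out of the vectors. There are
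\(M=\Oh(nD\log n)\) coordinates, each with total at most \(n\). Apply Lemma~\ref{lem:table} with
\(Z=n\), and test every computed subgraph for \(k\)-vertex-connectivity. Return a cheapest
feasible subgraph found over all choices, or report infeasibility if there is none.

\smallskip\noindent\textbf{Correctness and running time.}
Let \(H\) be the bipartite graph of an optimum. One of the choices consists of the set \(F\) from
Lemma~\ref{lem:large} and the test sets from Lemma~\ref{lem:small}. For the signature of \(H\), the
table then holds a subgraph of no greater cost. Its bipartite graph \(H'\) contains \(F\) and has
that signature. A hole of \(H'\) with both sides larger than \(D\) is a hole of \(F\), so it has
size at most \(h\). Every other hole has size at most \(h\) by Lemma~\ref{lem:small}. Thus this
subgraph is feasible, and hence optimal.

Each table takes \(\Oh^*((n+1)^{\Oh(M)})=\Oh^*(2^{\Oh(n^2\log^2 n/g)})\) time. Since
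\(g=\Theta(n^{1/14})\), the total running time is as stated.
\qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A highly connected spanning subgraph can be optimized with far fewer bits in the exponent than it
has edges. For link failures, the hub theorem confines the necessary flows to
\(\Oh(n\log^2 n)\) vertices in total, and the exponent becomes logarithmic in \(k\). For node
failures, a succinct edge set and a short signature give a subquadratic exponent for every \(k\).
Both algorithms also solve the corresponding augmentation problems, by giving the existing links
cost zero.

We do not obtain a \(2^{\Oh(n)}\)-time algorithm with a constant independent of \(k\), and we do
not know whether one exists for link failures. For node failures, we have not optimized the
constant \(1/14\). The two-party communication complexity of vertex connectivity is \(n^{3/2}\) up
to polylogarithmic factors~\cite{bjmy}, which suggests a natural target for summaries of our kind.
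Can \textsc{\(k\)-Vertex-Connected Spanning Subgraph} be solved with exponent
\(n^{3/2}\log^{\Oh(1)}n\)?

\end{document}
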